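\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\gen}[1]{\langle #1 \rangle}
\newcommand{\leg}[2]{\bigl(\tfrac{#1}{#2}\bigr)}
\def\Q{{\mathbf Q}}
\def\Z{{\mathbf Z}}
\def\F{{\mathbf F}}
\def\Tr{\mathrm{Tr}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{step}{Step}

\title[Pure Gauss sums]{The structure of pure Gauss sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}
In what follows $N\geq 3$ is an integer, $p$ is a prime not dividing
$N$, and $f$ is the order of $p$ in $U=(\Z/N\Z)^*$. To a character
$\omega$ of $\F_{p^f}^*$ of order $N$ is attached the Gauss sum
\[ g=\sum_{x\in \F_{p^f}^*}\omega(x)\exp\big(2\pi \sqrt{-1}\,\Tr(x)/p\big),\]
which has absolute value $p^{f/2}$. It is called \textit{pure} if
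$g/p^{f/2}$ is a root of unity. This property depends only on $N$ and
on the subgroup $\gen{p}\subseteq U$. It holds in the
\textit{semiprimitive} case $-1\in\gen{p}$, as was known to
Stickelberger. The purity problem asks for a description of all the
other cases.

Evans \cite{Evans} showed that there are no other cases if $N$ is a
prime power, and he constructed families of non-semiprimitive pure
Gauss sums for other $N$. Aoki expressed purity in terms of Dirichlet
characters \cite{Aoki97} and proved that, for fixed $f$, only
finitely many $N$ carry a non-semiprimitive pure Gauss sum
\cite{Aoki04}. Complete lists are known for $f\leq 4$ and for several
small odd $f$ (see \cite{Aoki04,Aoki12,Momihara}). Pastrana and
Villaflor \cite{PV} recently met the same condition in their study of
Hodge cycles on Klein hypersurfaces. They prove a finiteness theorem
in each dimension and search by computer in dimensions at most $8$.
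In this paper we prove a structure theorem that holds for all $N$,
$p$ and $f$, with optimal absolute constants. It solves the purity
problem completely for a large class of $N$, which includes all $N$
with at most three prime factors and all $N$ without prime factors
congruent to $3$ modulo $4$.

The results are stated in terms of decomposition groups. Put
$G=U/\gen{p}$, and let $c\in G$ be the class of $-1$. For a prime
$\ell\mid N$, let $N_\ell$ be the largest power of $\ell$ dividing
$N$, so that $U$ is the product of the groups
$U_\ell=(\Z/N_\ell\Z)^*$. Define $\varepsilon_\ell, F_\ell\in U$ by
\[ (\varepsilon_\ell,F_\ell)\equiv(-1,1) \bmod N_\ell,\qquad
   (\varepsilon_\ell,F_\ell)\equiv(1,\ell) \bmod N/N_\ell. \]
We denote by $D_\ell$ the image in $G$ of the group generated by
$U_\ell$ and $F_\ell$. It is the decomposition group at $\ell$ of the
subfield of $\Q(\zeta_N)$ fixed by $\gen{p}$. For instance,
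$D_\ell=1$ means that $U_\ell\subseteq\gen{p}$ and that $\ell$ is a
power of $p$ modulo $N/N_\ell$.

A character $\chi$ of $G$ is \textit{odd} if $\chi(c)=-1$. We call a
set $T$ of prime divisors of $N$ a \textit{covering set} if every odd
character of $G$ is trivial on $D_\ell$ for at least one $\ell\in T$.
Aoki's criterion (Lemma~\ref{lem:criterion} below) says that $g$ is
pure if and only if a covering set exists. Our main theorem describes
the covering sets that are minimal under inclusion. Let
$D_T\subseteq G$ be generated by $c$ and the $D_\ell$ with $\ell\in T$,
and let $E_T\subseteq D_T$ be the elementary abelian $2$-group
generated by the classes of the $\varepsilon_\ell$ with $\ell\in T$.

\begin{thm}\label{main}
Suppose that $g$ is pure and $-1\notin\gen{p}$. Let $T$ be a minimal
covering set. Then the following hold.
\begin{itemize}
\item[(i)] $D_T$ is a $2$-group of order at most $2^{\abs{T}}$.
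\item[(ii)] The index of $E_T$ in $D_T$ is at most $4$. It is at most
  $2$ if $N\not\equiv 2\bmod 4$.
\item[(iii)] At most three primes of $T$ are congruent to $1$ modulo
  $4$. There are at most two such primes if $N\not\equiv 2\bmod 4$.
\end{itemize}
\end{thm}

\begin{cor}\label{cor:eight}
For every $\ell$ in such a set $T$, the integer $\ell^8$ is a power
of $p$ modulo $N/N_\ell$, and $u^8\in\gen{p}$ for all $u\in U_\ell$.
If $N\not\equiv 2\bmod 4$, the exponent $8$ may be replaced by $4$.
\end{cor}

Under either of two hypotheses, Theorem~\ref{main} leads to an
explicit list.

\begin{thm}\label{thm:list}
Assume that at least one of the following is true:
\begin{itemize}
\item[(I)] $N$ has at most three prime divisors;
\item[(II)] among the primes $\ell\mid N$ for which $D_\ell$ is a
  $2$-group, at most one satisfies $4\nmid\varphi(N_\ell)$.
\end{itemize}
Then $g$ is pure if and only if one of the conditions below holds,
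where $u,v,w$ denote distinct prime divisors of $N$ and $x,y\in G$:
\begin{itemize}
\item[(A)] $c=1$;
\item[(B)] $D_u=1$;
\item[(C)] $D_u=\gen{x}$, $D_v=\gen{cx}$, with $x^2=1$;
\item[(D1)] $D_u=\gen{x}$, $D_v=\gen{y}$, $D_w=\gen{xy}$, with
  $x^2=y^2=1$;
\item[(D2)] $D_u=\gen{x}$, $D_v=\gen{y}$, $D_w=\gen{cx,cy}$, with
  $x^2=y^2=1$;
\item[(D3)] $D_u=\gen{x}$, $D_v=\gen{cx,y}$, $D_w=\gen{cx,cy}$, with
  $x^2=y^2=1$;
\item[(D4)] $D_u=\gen{x}$, $D_v=\gen{cx}$, $D_w=\gen{cx^2}$, with
  $x^4=1$.
\end{itemize}
\end{thm}

Hypothesis (II) holds for every $p$ if $N$ has no prime factor
congruent to $3$ modulo $4$. It also holds for every $p$ if $N$ has
one such factor and is either odd or divisible by $8$. That the listed
conditions imply purity is easy, and sufficient conditions of this
kind go back to \cite{Evans}. The point of the theorem is that the
list is complete.

Our last theorem shows that the constants in
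Theorem~\ref{main}(ii) and Corollary~\ref{cor:eight} are optimal, and
that Theorem~\ref{thm:list} needs a hypothesis on $N$.

\begin{thm}\label{thm:sharp}
\begin{itemize}
\item[(i)] There are non-semiprimitive pure Gauss sums with
  $N=2\cdot13\cdot41\cdot59$ and with $N=3\cdot5\cdot31$ whose only
  covering set $T$ satisfies $[D_T:E_T]=4$ and $[D_T:E_T]=2$,
  respectively. For these sums the exponents $8$ and $4$ in
  Corollary~\ref{cor:eight} cannot be lowered.
\item[(ii)] For every even $k\geq 2$ there is a pure Gauss sum whose
  order is a product of $k+2$ distinct odd primes, and all of whose
  covering sets have at least $k$ elements.
\end{itemize}
\end{thm}

\begin{rem}
We do not give a list of all pure Gauss sums. By
Theorem~\ref{thm:sharp}(ii), the patterns in such a list would have to
involve arbitrarily many primes. Theorem~\ref{main} shows that this
phenomenon is caused only by primes congruent to $3$ modulo $4$. In
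the basic case where all the primes are of this kind,
Lemma~\ref{lem:tournament} turns purity into a condition on a
tournament and shows that every tournament occurs. We leave open the
combinatorial problem of enumerating the tournaments that satisfy this
condition.
\end{rem}

\begin{rem}
By \cite[Section 3]{PV}, an exceptional denominator $e$ of a Klein
hypersurface of degree $m$ has the property that $-1\notin\gen{1-m}$
in $(\Z/e\Z)^*$ and that a covering set exists for the quotient by
$\gen{1-m}$. Hence our theorems apply to it, with $N=e$ and with $p$
any prime congruent to $1-m$ modulo $e$. The finiteness proof in
\cite{PV} produces congruences similar to those of
Corollary~\ref{cor:eight}. There the prime $\ell$ may vary from one
prime power factor of $e$ to another, and the exponent is bounded in
terms of the number of prime factors.
\end{rem}

Section 2 recalls how the Galois conjugates of $g$ lead to covering
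sets. In Section 3 we prove Theorems~\ref{main} and~\ref{thm:list},
granting one lemma on finite abelian $2$-groups. The examples are
constructed in Section 4, and the lemma is proved in Section 5.

\section{Galois Conjugates}

We regard characters of $G$ as characters of $U$ that are trivial on
$p$. A character of $U$ is \textit{unramified} at $\ell$ if it is
trivial on $U_\ell$. The following criterion is due to Aoki
\cite{Aoki97}, and we recall its short proof.

\begin{lem}\label{lem:criterion}
The Gauss sum $g$ is pure if and only if the set of all prime divisors
of $N$ is a covering set.
\end{lem}
\begin{proof}
All conjugates of $g^2/p^f$ have absolute value $1$, and this number
is a unit outside $p$. By Kronecker's theorem, $g$ is pure if and only
if $v(g)=f/2$ for every valuation $v$ of $\Q(\zeta_{pN})$ above $p$,
normalized by $v(p)=1$. Write $\{x\}$ for the fractional part of $x$.
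By Stickelberger's theorem \cite[Chapter 11]{BEW}, the numbers
$v(g)-f/2$ are exactly the values of the function
\[ s:G\to\Q,\qquad
   s(a)=\sum_{i=0}^{f-1}\Big(\Big\{\frac{ap^i}{N}\Big\}-\frac12\Big).\]
Since $s(ca)=-s(a)$, the function $s$ vanishes if and only if its
Fourier coefficients at all odd characters vanish. Let $\chi$ be an
odd character of $G$, and let $\chi^*$ be the primitive Dirichlet
character that induces it. Then
\[ \sum_{a\in G}\chi(a)s(a)
  =\sum_{a\in U}\chi(a)\Big(\Big\{\frac aN\Big\}-\frac12\Big)
  =B_{1,\chi^*}\prod_{\ell\mid N}\big(1-\chi^*(\ell)\big),\]
and the generalized Bernoulli number $B_{1,\chi^*}$ is nonzero
\cite[Chapter 4]{Washington}. Finally, $\chi^*(\ell)=1$ if and only if
$\chi$ is unramified at $\ell$ and $\chi(F_\ell)=1$, that is, if and
only if $\chi$ is trivial on $D_\ell$.
\end{proof}

The cyclicity of $\gen{p}$ makes the inertia groups almost
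independent. Let $V_\ell$ be the Sylow $2$-subgroup of $U_\ell$, and
write $\abs{V_\ell}=2^{a_\ell}$. Thus $a_\ell=0$ if and only if
$N_\ell=2$, while $a_\ell\geq2$ if and only if $4\mid\varphi(N_\ell)$.

\begin{lem}\label{lem:top}
There is a prime $t\mid N$ such that the natural map
$\prod_{\ell\neq t}V_\ell\to G$ is injective.
\end{lem}
\begin{proof}
Let $h=(h_\ell)_\ell$ generate the Sylow $2$-subgroup of $\gen{p}$,
and choose $t$ so that the order of $h_t$ is as large as possible. An
element of the kernel has the form $h^n$ with $h_t^n=1$. All the
orders in question are powers of $2$, so $h^n=1$.
\end{proof}

\section{Minimal Covering Sets}

In this section $c\neq1$, and $t$ is a fixed prime as in
Lemma~\ref{lem:top}. We first show that a prime is of no use in a
covering set unless its decomposition group is a $2$-group. For this
we use a character that is ramified at as many primes as possible. A
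character of maximal conductor plays a similar role in \cite{PV}.

\begin{lem}\label{lem:three}
Let $S$ be a set of prime divisors of $N$ which is not a covering set,
and suppose that $D_\ell$ is a $2$-group for all $\ell\in S$. Then
there is an odd character of $G$ of $2$-power order which is
nontrivial on $D_\ell$ for all $\ell\in S$, and which is unramified at
no more than three prime divisors of $N$ outside $S$.
\end{lem}
\begin{proof}
Some odd character is nontrivial on all the $D_\ell$ with $\ell\in S$.
Its $2$-primary component has the same values on $c$ and on these
groups. Among all odd characters $\chi$ of $2$-power order that are
nontrivial on these groups, choose one for which the set
\[ R=\{\ell\mid N \ :\ N_\ell>2,\ \chi\text{ is unramified at }\ell\}\]
has the fewest elements. For each $\ell\in R$ pick a character of
$U_\ell$ of order $2$. These characters generate an $\F_2$-vector
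space $\Lambda$ of characters of $U$, of dimension $\abs{R}$.

Let $S_0$ be the set of primes of $S$ at which $\chi$ is unramified.
Then $\chi(F_\ell)\neq1$ for all $\ell\in S_0$. Suppose that a
nontrivial $\psi\in\Lambda$ satisfies the linear conditions
\begin{equation}\label{eq:linear}
\psi(p)=\psi(-1)=1,\qquad \psi(F_\ell)=1\quad(\ell\in S_0).
\end{equation}
Then $\chi\psi$ is an odd character of $G$ of $2$-power order. It is
ramified wherever $\chi$ is, and it is nontrivial on $F_\ell$ for
$\ell\in S_0$. So it is nontrivial on $D_\ell$ for all $\ell\in S$. It
is also ramified at some prime of $R$, contrary to the choice of
$\chi$.

Hence (\ref{eq:linear}) has no nontrivial solution, and
$\abs{R}\leq\abs{S_0}+2$. The only prime outside $R$ at which $\chi$
can be unramified is $2$. So $\chi$ is unramified at no more than
$\abs{S_0}+3$ prime divisors of $N$, and $\abs{S_0}$ of them lie in
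$S$.
\end{proof}

\begin{lem}\label{lem:two-group}
If $T$ is a minimal covering set, then $D_\ell$ is a $2$-group for
every $\ell\in T$.
\end{lem}
\begin{proof}
Let $S$ be the set of $\ell\in T$ for which $D_\ell$ is a $2$-group,
and suppose that $S\neq T$. Then $S$ is not a covering set. Take
$\chi$ as in Lemma~\ref{lem:three}, and let $Z$ be the set of
$\ell\in T$ such that $\chi$ is trivial on $D_\ell$. We have
$Z\subseteq T\setminus S$ and $\abs{Z}\leq3$.

Let $Y$ be the group of characters of $G$ of odd order. For
$\ell\in Z$, the elements of $Y$ that are trivial on $D_\ell$ form a
proper subgroup, whose index is at least $3$. Three such subgroups
cannot exhaust $Y$, because they share the identity. So some
$\theta\in Y$ is nontrivial on $D_\ell$ for all $\ell\in Z$. The
character $\chi\theta$ is odd. As $\chi$ and $\theta$ have coprime
orders, $\chi\theta$ is nontrivial on $D_\ell$ for every $\ell\in T$.
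This is impossible, since $T$ is a covering set.
\end{proof}

We will use the following restatement of minimality several times.
\begin{itemize}
\item[($*$)] For each $\ell$ in a minimal covering set $T$, there is
  an odd character of $D_T$ whose kernel contains $D_\ell$ and
  contains no $D_{\ell'}$ with $\ell'\in T\setminus\{\ell\}$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{main} and Corollary~\ref{cor:eight}]
The set $T$ is nonempty because $c\neq 1$, and $D_T$ is a $2$-group by
Lemma~\ref{lem:two-group}. Every character of $D_T$ extends to $G$, so
it is trivial on some member of the family formed by $\gen{c}$ and the
$D_\ell$, $\ell\in T$. Choose a minimal subfamily with this property.
By ($*$) it contains all the $D_\ell$. If it also contains $\gen{c}$,
then Lemma~\ref{lem:key} of Section 5 gives
$\abs{D_T}\leq2^{\abs{T}}$. If it does not, the same lemma shows that
the $D_\ell$ generate a group of order at most $2^{\abs{T}-1}$, and
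again $\abs{D_T}\leq2^{\abs{T}}$. This proves (i).

By Lemma~\ref{lem:top}, the product $W$ of the $V_\ell$ with
$\ell\in T\setminus\{t\}$ embeds in $D_T$. Therefore
\begin{equation}\label{eq:count}
\sum_{\ell\in T\setminus\{t\}}a_\ell+\log_2[D_T:W]\leq\abs{T}.
\end{equation}
Let $T'$ consist of the $\ell\in T\setminus\{t\}$ with $N_\ell>2$, and
put $\delta=\abs{T}-\abs{T'}$. Then $\delta\leq2$, and $\delta\leq1$
if $N\not\equiv2\bmod4$. The classes of the $\varepsilon_\ell$ with
$\ell\in T'$ are independent elements of order $2$. Hence
$\abs{E_T}\geq2^{\abs{T'}}$, and (i) gives $[D_T:E_T]\leq2^\delta$.
This is (ii). It follows that the exponent of $D_T$ divides
$2^{\delta+1}$, which gives the corollary.

Finally, (\ref{eq:count}) implies that
$\sum_{\ell\in T'}(a_\ell-1)\leq\delta$. So at most $\delta$ primes of
$T'$ are congruent to $1$ modulo $4$. The only other prime of $T$ that
can have this property is $t$, and (iii) follows.
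\end{proof}

The next lemma uses the quadratic character of $2$ to exclude one
configuration that (\ref{eq:count}) would allow.

\begin{lem}\label{lem:small}
Under hypothesis {\rm(II)} of Theorem~\ref{thm:list}, a minimal
covering set $T$ has at most three elements.
\end{lem}
\begin{proof}
Suppose that $\abs{T}\geq4$, and put $n=\abs{T\setminus\{t\}}\geq3$.
By (II) and Lemma~\ref{lem:two-group}, we have $a_\ell\geq2$ for all
but at most one $\ell\in T$. So (\ref{eq:count}) gives
$2(n-1)\leq\abs{T}\leq n+1$. Thus $n=3$, and all the inequalities
involved are equalities. This means that
\[ T=\{t,2,\ell,\ell'\},\qquad N_2=2,\qquad
   \ell\equiv\ell'\equiv5\bmod8,\qquad D_T=V_\ell\times V_{\ell'}.\]
Since $2$ is the exceptional prime in (II), we also have
$t\equiv1\bmod4$.

Let $x$ and $y$ generate the cyclic groups $V_\ell$ and $V_{\ell'}$ of
order $4$. By ($*$), $c$ lies in neither $D_\ell$ nor $D_{\ell'}$, so
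$c=x^2y^2$. The odd characters of $D_T$ therefore have exactly four
kernels, namely $\gen{x}$, $\gen{y}$, $\gen{cx}$ and $\gen{cy}$. By
($*$), inclusion defines a bijection between the four decomposition
groups and these kernels. It sends $D_\ell$ to $\gen{x}$ and
$D_{\ell'}$ to $\gen{y}$. After interchanging $\ell$ and $\ell'$ if
necessary, we obtain
\[ D_t\subseteq\gen{cx},\qquad D_2\subseteq\gen{cy}.\]

Let $\lambda_\ell$ and $\lambda_t$ be the Legendre symbols modulo
$\ell$ and $t$. Both are even characters of $U$. If
$\lambda_\ell(p)=1$, then $\lambda_\ell$ is a character of $G$ that is
trivial on $cy$, hence on $F_2$. This contradicts $\leg{2}{\ell}=-1$.
If $\lambda_t(p)=1$, then $\lambda_t$ is a character of $G$ that is
trivial on $cx$, hence on $U_t$, which is false. So
$\lambda_\ell(p)=\lambda_t(p)=-1$. Now $\lambda_\ell\lambda_t$ is a
character of $G$ that is trivial on $cy$. It follows that
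$\leg{2}{t}=-1$, that is, $t\equiv5\bmod8$.

Let $\psi_\ell$ and $\psi_t$ be characters of order $4$ of $U_\ell$
and $U_t$. Both are odd, and their values at $p$ are primitive fourth
roots of unity. Replacing $\psi_t$ by its inverse if necessary, we may
assume that $\psi=\psi_\ell\psi_t$ is a character of $G$. It is even,
yet $\psi(c)=\psi(x^2y^2)=\psi_\ell(x)^2=-1$. This contradiction
proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:list}]
Each condition is sufficient by Lemma~\ref{lem:criterion}. In case (A)
there are no odd characters, and case (B) is clear. In cases (C) and
(D1)--(D3) one runs through the possible signs $\chi(x)$ and $\chi(y)$
of an odd character $\chi$. In case (D4), $\chi$ is trivial on $D_u$,
$D_v$ or $D_w$ according as $\chi(x)$ has order $1$, $2$ or $4$.

Conversely, suppose that $g$ is pure and $c\neq1$, and let $T$ be a
minimal covering set. By (I) or by Lemma~\ref{lem:small}, we have
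$\abs{T}\leq3$. By Theorem~\ref{main}, the order of $D_T$ divides
$2^{\abs{T}}$. By ($*$), the $\abs{D_T}/2$ odd characters of $D_T$
have at least $\abs{T}$ different kernels, and no $D_\ell$ with
$\ell\in T$ is trivial if $\abs{T}\geq2$.

If $\abs{T}=1$, then $D_T=\gen{c}$ and we get (B). If $\abs{T}=2$,
then $D_T=\gen{c}\times\gen{x}$ with $x$ of order $2$. The two kernels
are $\gen{x}$ and $\gen{cx}$, and we get (C).

Let $\abs{T}=3$, so that $\abs{D_T}=8$. The element $c$ is not a
square in $D_T$, for otherwise the four odd characters would form two
pairs of mutually inverse characters and would have at most two
kernels. If $D_T$ is not elementary abelian, it follows that
$D_T=\gen{c}\times\gen{x}$ with $x$ of order $4$. There are then three
kernels, $\gen{x}$, $\gen{cx}$ and $\gen{cx^2}$, and each
decomposition group lies in exactly one of them. A proper subgroup of
any of the three kernels lies in both $\gen{x}$ and $\gen{cx}$. So the
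decomposition groups are the kernels themselves, which is (D4).

If $D_T$ is elementary abelian, its odd characters form an affine
plane over $\F_2$. For $\ell\in T$, those that are trivial on $D_\ell$
form a line if $\abs{D_\ell}=2$ and a point if $\abs{D_\ell}=4$. A
minimal covering of the plane by three such sets consists of three
concurrent lines, or of two intersecting lines and the remaining
point, or of one line and the two remaining points. These are the
cases (D1), (D2) and (D3).
\end{proof}

\section{Examples}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}{\rm(i)}]
Let $N=2\cdot13\cdot41\cdot59$. By Dirichlet's theorem there is a
prime $p$ whose orders modulo $13$, $41$ and $59$ are $12$, $5$ and
$29$. These orders are pairwise coprime, so
\[ G=V_{41}\times V_{59}=\gen{x}\times\gen{j},\qquad c=x^4j,\]
with $x$ of order $8$ and $j$ of order $2$. Modulo $41$, the integer
$59$ has order $5$, the integer $2$ has order $20$, and $13$ is a
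nonresidue. Modulo $59$, we have $41\equiv10^2$, while $2$ and $13$
are nonresidues. Hence
\[ D_{59}=\gen{j},\quad D_{41}=\gen{x},\quad D_{13}=\gen{xj},\quad
   D_2=\gen{x^2j}.\]
An odd character $\chi$ is determined by $\chi(x)$. It is trivial on
$D_{41}$, $D_{13}$, $D_2$ or $D_{59}$ exactly when $\chi(x)$ has order
$1$, $2$, $4$ or $8$, respectively. So $g$ is pure, and
$T=\{2,13,41,59\}$ is the only covering set. We have $D_T=G$ and
$E_T=\gen{x^4,j}$, which has index $4$. The integer $13^4$ has even
order modulo $41$, so it is not a power of $p$ modulo $N/13$.

Next let $N=3\cdot5\cdot31$ and $p=41$. The orders of $p$ modulo $3$,
$5$ and $31$ are $2$, $1$ and $15$. Thus
$G=V_5\times V_{31}=\gen{x}\times\gen{j}$ with $x$ of order $4$, and
$c=x^2j$. We have $31\equiv1\bmod5$ and $5\equiv6^2\bmod31$, and $3$
is a nonresidue modulo both $5$ and $31$. Hence
\[ D_5=\gen{x},\qquad D_3=\gen{cx},\qquad D_{31}=\gen{cx^2}.\]
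This is case (D4), and all three primes are needed. The group
$E_T=\gen{x^2,j}$ has index $2$ in $D_T=G$, and $3^2$ is not a power
of $p$ modulo $5$.
\end{proof}

By a \textit{tournament} on a finite set $\Omega$ we mean a choice of
signs $[v,w]=\pm1$, for distinct $v,w\in\Omega$, such that
$[w,v]=-[v,w]$. By quadratic reciprocity, the Legendre symbols define
a tournament on any set of primes congruent to $3$ modulo $4$.

\begin{lem}\label{lem:tournament}
Let $\Omega$ be a nonempty finite set with a tournament, and let
$P\subseteq\Omega$. There are distinct primes $\ell_v\equiv3\bmod4$
$(v\in\Omega)$ and a further prime $p$ such that the following hold
for $N=\prod_v\ell_v$.
\begin{itemize}
\item[(i)] The odd characters of $G$ are the characters
  $\chi_S=\prod_{w\in S}\leg{\cdot}{\ell_w}$, where $S\subseteq\Omega$
  is such that $\abs{S}$ is odd and $\abs{S\cap P}$ is even.
\item[(ii)] Such a character $\chi_S$ is trivial on $D_{\ell_v}$ if
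  and only if $v\notin S$ and $\prod_{w\in S}[v,w]=1$.
\end{itemize}
\end{lem}
\begin{proof}
We choose primes $\ell_v>3$ one at a time. We require that
$\ell_v\equiv3\bmod4$ and that, for each $w$ treated earlier,
$\leg{\ell_v}{\ell_w}=[v,w]$ and $\ell_v\not\equiv1$ modulo every odd
prime divisor of $\ell_w-1$. These conditions are compatible, since
modulo a prime $\ell_w>3$ there is a quadratic residue different from
$1$. So Dirichlet's theorem provides $\ell_v$. By reciprocity,
$\leg{\ell_v}{\ell_w}=[v,w]$ for all $v\neq w$.

The odd numbers $(\ell_v-1)/2$ are pairwise coprime. Hence
$U=\{\pm1\}^\Omega\times C$ with $C$ cyclic of odd order. Choose $p$
so that its component in $C$ is a generator and its sign at $v$ is
$-1$ exactly for $v\in P$. The characters of $U$ that are trivial on
$p$ are then the $\chi_S$ with $\abs{S\cap P}$ even, and
$\chi_S(-1)=(-1)^{\abs{S}}$. This gives (i), and (ii) follows from the
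definition of $D_{\ell_v}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}{\rm(ii)}]
We apply Lemma~\ref{lem:tournament} to $\Omega=\{a,b,1,\dots,k\}$ and
$P=\{a,b\}$, with the tournament given by
\[ [a,b]=[a,i]=1,\qquad [i,b]=(-1)^i,\qquad [i,j]=1\ \text{ for }i<j.\]
Let $\chi_S$ be an odd character of $G$. If $S\cap P$ is empty, then
$\chi_S$ is trivial on $D_{\ell_a}$. Otherwise $P\subseteq S$. As
$\abs{\Omega}$ is even and $\abs{S}$ is odd, there is a least
$i\in\{1,\dots,k\}$ outside $S$, and
\[ \prod_{w\in S}[i,w]=[i,a]\,[i,b]\prod_{j<i}[i,j]
   =(-1)(-1)^i(-1)^{i-1}=1.\]
So $\chi_S$ is trivial on $D_{\ell_i}$, and $g$ is pure. For each $i$,
the set $S=\Omega\setminus\{i\}$ gives an odd character of $G$ that is
ramified at every prime except $\ell_i$. Therefore every covering set
contains $\ell_1,\dots,\ell_k$.
\end{proof}

\section{Combinatorial Results}

It remains to prove the lemma used for Theorem~\ref{main}. It is an
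analogue for abelian $2$-groups of Tarsi's lemma that a minimal
unsatisfiable formula has more clauses than variables \cite{AL}. The
proof adapts the inductive proof of Hall's marriage theorem
\cite{HV}. Related estimates for coverings of abelian groups can be
found in \cite{LS,Szegedy}, and we make no claim of priority for the
lemma itself.

\begin{lem}\label{lem:key}
Let $B$ be a finite abelian $2$-group generated by subgroups
$B_1,\dots,B_k$. Suppose that every character of $B$ is trivial on
some $B_i$, and that no proper subfamily has this property. Then
$\abs{B}\leq2^{k-1}$.
\end{lem}
\begin{proof}
Consider, more generally, any subgroups $B_1,\dots,B_k$ of a finite
abelian $2$-group $B$. For $S\subseteq\{1,\dots,k\}$, let $B_S$ be
generated by the $B_i$ with $i\in S$, and put
$\nu(S)=\log_2\abs{B_S}$. We call the family \textit{avoidable} if,
for every choice of characters $\theta_i$ of $B_i$, there is a
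character $\chi$ of $B$ such that $\chi|_{B_i}\neq\theta_i$ for all
$i$. The first three steps establish the following assertion.
\begin{itemize}
\item[(H)] If $\nu(S)\geq\abs{S}$ for all $S$, then the family is
  avoidable.
\end{itemize}

\begin{step}\label{step:glue}
Fix a subset $S$ and characters $\theta_i$. Suppose that some
character $\chi_0$ of $B$ satisfies $\chi_0|_{B_i}\neq\theta_i$ for
$i\in S$, and that the images in $B/B_S$ of the $B_i$ with $i\notin S$
form an avoidable family. We show that some character $\chi$ of $B$
satisfies $\chi|_{B_i}\neq\theta_i$ for all $i$.

We look for $\chi=\chi_0\psi$, where $\psi$ is a character of $B/B_S$.
The conditions for $i\in S$ then hold automatically. For $i\notin S$,
we need $\psi|_{B_i}$ to differ from $\theta_i\chi_0^{-1}|_{B_i}$. If
the latter character is nontrivial on $B_i\cap B_S$, this imposes no
condition. Otherwise it excludes one character of the image of $B_i$
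in $B/B_S$. By avoidability a suitable $\psi$ exists.
\end{step}

\begin{step}\label{step:tight}
We prove (H) by induction on $k$ and, for fixed $k$, on
$\sum_i\abs{B_i}$. The case $k\leq1$ is clear, so let $k\geq2$.
Suppose first that $\nu(S)=\abs{S}$ for some nonempty proper subset
$S$. By induction, the subfamily indexed by $S$ is avoidable. If $S'$
is disjoint from $S$, then the image of $B_{S'}$ in $B/B_S$ has order
\[ 2^{\nu(S\cup S')-\nu(S)}\geq2^{\abs{S'}}.\]
By induction again, the images of the remaining $B_i$ form an
avoidable family. Step~\ref{step:glue} now shows that the whole family
is avoidable.
\end{step}

\begin{step}\label{step:shrink}
Suppose next that $\nu(S)\geq\abs{S}+1$ for all nonempty proper $S$.
We may assume that the $B_i$ generate $B$. We claim that one of the
$B_i$ can be replaced by a subgroup of index $2$ in such a way that
the family still generates a group of order at least $2^k$.

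This is clear if $\abs{B}>2^k$, so let $\abs{B}=2^k$. Choose elements
of $\bigcup_iB_i$ whose classes form a basis of $B/B^2$. They generate
$B$, and there are at most $k$ of them. Assign each of them to one
$B_i$ that contains it. If some $B_i$ receives no element, we replace
it by any subgroup of index $2$. Otherwise each $B_i$ receives exactly
one, and $B$ is elementary abelian. Since $\abs{B_1}\geq4$, we may
then replace $B_1$ by a subgroup of index $2$ that contains the
element assigned to it. This proves the claim.

The replacement lowers each $\nu(S)$ by at most $1$, so the new family
satisfies the hypothesis of (H). It is avoidable by induction, and
therefore so is the original family. This completes the proof of (H).
\end{step}

\begin{step}\label{step:end}
We return to the hypotheses of the lemma. Choose $S$ so that
$\abs{S}-\nu(S)$ is as large as possible. For every $S'$ disjoint from
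$S$ we then have $\nu(S\cup S')-\nu(S)\geq\abs{S'}$. By (H), the
images in $B/B_S$ of the $B_i$ with $i\notin S$ form an avoidable
family.

If $S$ were a proper subset, then by minimality some character of $B$
would be nontrivial on every $B_i$ with $i\in S$.
Step~\ref{step:glue}, with all the $\theta_i$ trivial, would produce a
character that is nontrivial on every $B_i$, contrary to the
hypothesis. So the maximum is attained only at $S=\{1,\dots,k\}$.
Comparing with the empty set, we obtain $k-\log_2\abs{B}>0$.
\end{step}

Thus $\abs{B}\leq2^{k-1}$, as required.
\end{proof}

\end{document}
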